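# Simultaneous Guessing of a Label from Quantum Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random label is encoded in a quantum state that is divided among $k$ players. Each player guesses the label without communicating, and the players succeed if every guess is correct. This task is known as local simultaneous state discrimination. We show that shared entanglement, or any no-signalling resource, raises the maximum probability of success by a factor of at most $4k$, whatever the dimensions and the number of labels. For classical observations, the best such factor for no-signalling resources is exactly $k$. For multiple independent labels, we give a single-letter formula for the exponential rate of the probability of success. It holds for every ensemble and is the same with or without these resources. The results answer questions of Majenz et al. and of Escolà-Farràs et al. Achievability rests on an explicit scheme that correlates the outcomes of separate quantum measurements by shared randomness alone.

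## I. Introduction

Suppose that a referee draws a label from a finite set, prepares a quantum state that depends on it, and hands one part of the state to each of $k$ players. Every player must announce the label, and no communication is allowed. The players then have two concerns: each should be right as often as possible, and they should be right on the same occasions. Shared entanglement cannot help with the first, since it carries no information about the label, but it can help with the second. An extension has the referee draw $n$ labels independently, with every player required to recover all of them.

We determine how large this help can be. For a single label, the best no-signalling strategy succeeds at most $4k$ times as often as the best choice of local measurements. The proof shows that one semidefinite program approximates the local, entangled and no-signalling values within this factor. For classical observations the factor improves to $k$, and an explicit family of examples shows that no smaller factor is possible. For $n$ independent labels, the three values therefore decay at a common exponential rate, which we characterize by a single-letter formula. The players' states may be entangled and need not commute. When each player receives an independent output of the same classical-quantum channel, and the label is uniform, the exponent is the logarithm of the number of labels minus the sandwiched Rényi radius of the channel of order $k/(k-1)$.

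The main difficulty is measurement disturbance. Players with classical observations can scan a shared random list of candidate labels, each stopping at the first candidate it accepts. A quantum player disturbs its state with every rejected candidate, and the disturbances of different players are correlated through the list. In our scheme the players also apply shared random phase rotations between their tests. The law of these rotations makes the *mean* of the joint disturbance factor across the players, with each factor asymptotically a scalar. The Cauchy–Schwarz inequality then bounds the probability of agreement from below, for all input states at once.

The problem was introduced by Majenz, Ozols, Schaffner and Tahmasbi [1], with motivation from unclonable cryptography. They gave a classical two-player example with local, entangled and no-signalling values $2/5$, $(16+\sqrt{13})/45$ and $1/2$, and showed that finding an optimal local strategy is NP-hard for three players. They asked how the values behave for quantum states, and whether efficiently computable bounds exist. Escolà-Farràs, Has, Ozols, Schaffner and Tahmasbi [2] found the exponent of the local value when two players observe the label through independent copies of a classical channel. They showed that no-signalling strategies based on list decoding have the same exponent, and asked for an extension to classical-quantum channels. For general nonlocal games, by contrast, the ratio of entangled to local value is unbounded even for two players [3].

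Several of our tools have antecedents. Classical correlated sampling appears in [4], [5]. The exponential race that we use for classical observations is that of [6], [7], and Proposition 3 below can be read as a counterpart, for measurements, of the Poisson matching lemma of [6]. The quantum correlated sampling of [8], [9] is a different task, in which the parties use entanglement and hold classical descriptions of states. Testing candidates one after another is familiar from sequential decoding [10]. Evaluating an average over disorder by the mean-value property of analytic functions goes back to Lloyd [11]. For multiple labels, we use pinching as in [13], and an argument by concavity and a fixed-point equation of the kind used for two systems by Burri [12].

Section II sets up the model. Section III treats a single label, and Section IV treats multiple independent labels. Section V shows that the factor must grow linearly in $k$, and Section VI lists what remains open.

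## II. Preliminaries

Let $\mathcal X$ be a finite set of labels and let $k\ge2$. Player $i$ has a finite-dimensional Hilbert space $\mathcal H_i$. Put $\mathcal H=\bigotimes_i\mathcal H_i$ and $d=\dim\mathcal H$. An operator on $\mathcal H_i$ is identified with its extension by the identity to $\mathcal H$. A POVM is a family of positive semidefinite operators with sum $I$. Logarithms are natural.

**Definition 1.** An *ensemble* is a family $\rho=(\rho_x)_{x\in\mathcal X}$ of positive semidefinite operators on $\mathcal H$ with $\sum_x\operatorname{tr}\rho_x=1$. Thus $\operatorname{tr}\rho_x$ is the probability of label $x$. The ensemble is *classical* if all $\rho_x$ are diagonal in one product basis $|y_1\rangle\cdots|y_k\rangle$. It is then a joint pmf $P$ of the label $X$ and observations $Y_1,\dots,Y_k$.

**Definition 2.** A *strategy* is a POVM $(M_{x_1\dots x_k})$ on $\mathcal H$ with outcomes in $\mathcal X^k$. Its probability of success is $\sum_x\operatorname{tr}\rho_xM_{x\dots x}$. The strategy is

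- *local* if $M_{x_1\dots x_k}=\bigotimes_iA_{i,x_i}$ for POVMs $(A_{i,x})_x$ on $\mathcal H_i$;
- *entangled* if it results from local measurements on $\mathcal H$ and an additional shared state;
- *no-signalling* if, for every set $S$ of players, the marginal POVM of the outcomes in $S$ acts as the identity on the systems outside $S$.

The suprema of the probability of success over these classes are denoted by $\omega_{\rm c}(\rho)$, $\omega_{\rm q}(\rho)$ and $\omega_{\rm ns}(\rho)$.

*Remark*: Shared randomness does not increase $\omega_{\rm c}$, since the players can fix its best realization. For classical ensembles, $\omega_{\rm ns}$ is the usual value over no-signalling conditional pmfs, as in [1], [2].

**Definition 3.** The *relaxed value* is

$$\bar\omega(\rho)=\max\ \sum_x\operatorname{tr}\rho_xE_x,\tag{1}$$

where the maximum is over POVMs $(A_{i,x})_x$ on $\mathcal H_i$ and operators $E_x$ on $\mathcal H$ with $0\le E_x\le A_{i,x}$ for all $i,x$.

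This is a semidefinite program of size polynomial in $k$, $d$ and $|\mathcal X|$. A no-signalling strategy gives a feasible point, with $E_x=M_{x\dots x}$ and with its one-player marginals as the POVMs. Hence

$$\omega_{\rm c}\le\omega_{\rm q}\le\omega_{\rm ns}\le\bar\omega.\tag{2}$$

Let $\Lambda=\{\lambda\in(0,1)^k:\sum_i\lambda_i=1\}$, with closure $\bar\Lambda$. For a tuple $B=(B_1,\dots,B_k)$ of positive semidefinite operators on $\mathcal H_1,\dots,\mathcal H_k$, write

$$B^\lambda=\bigotimes_iB_i^{\lambda_i},\qquad h(B)=\Big(\sum_iB_i^{-1}\Big)^{-1}.$$

The $B_i$ commute on $\mathcal H$, and $h(B)$ is defined to be $0$ on any joint eigenspace where some $B_i$ vanishes. For positive definite tuples, $B^{-\lambda/2}$ is defined like $B^\lambda$. We write $A_x=(A_{1,x},\dots,A_{k,x})$.

We use the minimax theorem for continuous concave-convex functions on compact convex sets [17], the method of types [18], and the following facts.

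- **(F1)** The map $B\mapsto B^s$ is operator monotone for $0<s\le1$, and inversion reverses the order of positive definite operators [14].
- **(F2)** For $\lambda\in\bar\Lambda$, the map $B\mapsto B^\lambda$ is jointly operator concave on positive definite tuples [15]. For $\lambda\in\Lambda$ this extends by continuity to semidefinite tuples. Being homogeneous of degree one, the map is then superadditive.
- **(F3)** For $B,C\ge0$ and $r\ge1$, $\operatorname{tr}(C^{1/2}BC^{1/2})^r\le\operatorname{tr}B^rC^r$ (the Lieb–Thirring inequality [14]).
- **(F4)** If $\Pi_1,\dots,\Pi_v$ are projections with sum $I$, then $\sum_j\Pi_jB\Pi_j\ge B/v$ for $B\ge0$ [16].

Both of our upper bounds on $\bar\omega$ start from the next lemma.

**Lemma 1.** *If $0\le E\le B_i$ for all $i$, then $E\le k\,h(B)$, and $E\le B^\lambda$ for every $\lambda\in\Lambda$.*

*Proof*: For $\eta>0$, (F1) gives $(E+\eta I)^{-1}\ge(B_i+\eta I)^{-1}$. Average with weights $\lambda_i$ and invert to get

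$$E+\eta I\le\Big(\sum_i\lambda_i(B_i+\eta I)^{-1}\Big)^{-1}\le\bigotimes_i(B_i+\eta I)^{\lambda_i}.$$

The second inequality compares the harmonic and geometric means of commuting operators. Let $\eta\to0$, taking $\lambda_i=1/k$ in the middle term for the first assertion. ∎

## III. A Single Label

**Theorem 2.** *For every ensemble,*

$$\bar\omega(\rho)\le4k\,\omega_{\rm c}(\rho).\tag{3}$$

*For every classical ensemble, $\bar\omega(\rho)\le k\,\omega_{\rm c}(\rho)$.*

*Remarks*:

(i) By (2), all three values lie in $[\bar\omega/(4k),\bar\omega]$. This gives efficiently computable upper and lower bounds, as sought in [1].

(ii) For a classical ensemble with $\mathcal X=\{0,1\}$, all the values in (2) coincide, for every $k$; see the end of the proof. This was checked numerically in [2] for three players with binary observations, and left open there for more players.

The theorem follows from a statement about measurements that involves no state.

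**Proposition 3.** *Given POVMs $(A_{i,x})_x$ on $\mathcal H_i$, $i=1,\dots,k$, there are jointly distributed random POVMs $(F_{i,x})_x$ on $\mathcal H_i$ such that*

$$\mathbb E\bigotimes_iF_{i,x}\ \ge\ \tfrac14\,h(A_x),\qquad x\in\mathcal X.\tag{4}$$

*Proof*: Write $A_{i,x}=\sum_aa\,\Pi^i_{x,a}$, where $a$ runs over the distinct positive eigenvalues and the $\Pi^i_{x,a}$ are the spectral projections. Let $a_0$ be the least of these eigenvalues over all $i,x$. Fix $T>0$ and $0<\delta<1$, and put $L=\lceil T/(a_0\delta)\rceil$.

*Shared randomness.* Let $r=1-\delta$ and $p=\delta/(2-\delta)$. The Poisson kernel satisfies

$$P_r(\theta)=\frac{1-r^2}{1-2r\cos\theta+r^2}\ \ge\ \frac{1-r}{1+r}=p.$$

Let $Z$ be a complex random variable that equals $0$ with probability $p$. Its remaining mass lies on the unit circle, with density $(P_r(\theta)-p)/(2\pi)$ in the angle $\theta$. Neither the atom nor the constant $-p$ contributes to a moment of positive order, so

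$$\mathbb E Z^j=(1-\delta)^j,\qquad j=1,2,\dots\tag{5}$$

The players share independent copies $Z_{x,m}$ of $Z$, for $x\in\mathcal X$ and $m=1,\dots,L$.

*Measurement of player $i$.* The player has one step for each triple $e=(x,m,a)$, with $a$ a positive eigenvalue of $A_{i,x}$. The step is scheduled at time $m\delta/a$, and ties are broken in a fixed way. At step $e$:

- if $Z_{x,m}=0$, the player measures $\{\Pi^i_{x,a},I-\Pi^i_{x,a}\}$, and on the first outcome stops and announces $x$;
- otherwise, the player applies the unitary that multiplies the range of $\Pi^i_{x,a}$ by $Z_{x,m}$ and fixes its orthogonal complement.

In either case, the operator applied when the player continues is

$$C^i_e=I-(1-Z_{x,m})\Pi^i_{x,a}.$$

Let $K^i_e=\Pi^i_{x,a}\prod_{e'<e}C^i_{e'}$, where the product is over earlier steps, with later factors to the left. Since $C_e^{i\dagger}C^i_e+\mathbb 1(Z_{x,m}=0)\Pi^i_{x,a}=I$, the operators

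$$\sum_{m,a}\mathbb 1(Z_{x,m}=0)\,K^{i\dagger}_{(x,m,a)}K^i_{(x,m,a)},\qquad x\in\mathcal X,$$

have sum at most $I$, by telescoping. Adding the deficit to a fixed outcome defines the POVM $(F_{i,x})_x$.

*Probability of agreement.* Fix $x$. For $\mathbf a=(a_1,\dots,a_k)$, put $K_{m,\mathbf a}=\bigotimes_iK^i_{(x,m,a_i)}$ and $\bar K_{m,\mathbf a}=\mathbb E[K_{m,\mathbf a}\mid Z_{x,m}=0]$. Expand $\bigotimes_iF_{i,x}$ and keep only the terms in which all players use the same $m$. Any random operator $K$ satisfies $\mathbb EK^\dagger K\ge(\mathbb EK)^\dagger(\mathbb EK)$, so

$$\mathbb E\bigotimes_iF_{i,x}\ \ge\ p\sum_{m\le T/\delta}\ \sum_{\mathbf a}\bar K_{m,\mathbf a}^\dagger\bar K_{m,\mathbf a}.\tag{6}$$

The entries of $K_{m,\mathbf a}$ are polynomials in the shared variables, with no complex conjugates. By (5) and independence, $\bar K_{m,\mathbf a}$ is obtained by substituting $0$ for $Z_{x,m}$ and $1-\delta$ for every other variable. This holds however often, and in whatever order, the players use each variable. Consequently

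$$\bar K_{m,\mathbf a}=\bigotimes_i\bar K^i_{(x,m,a_i)},$$

where $\bar K^i$ results from the same substitution in $K^i$.

*Claim*: As $\delta\to0$, uniformly in $m\le T/\delta$,

$$\bar K^i_{(x,m,a)}=e^{-m\delta/a}\,\Pi^i_{x,a}+O(\sqrt\delta).\tag{7}$$

Given the claim, and since $p/\delta\to1/2$, the right side of (6) converges to

$$\frac12\sum_{\mathbf a}\int_0^T\exp\Big(-2t\sum_i\frac1{a_i}\Big)dt\ \bigotimes_i\Pi^i_{x,a_i}.$$

As $T\to\infty$, this tends to $h(A_x)/4$. The families $(\mathbb E\bigotimes_iF_{i,x})_x$ arising from random POVMs form the convex hull of a compact set in finite dimension, and hence a compact set. Passing to subsequences in both limits gives (4).

To prove the claim, fix the player and drop the index $i$. The implied constants may depend on $T$ and on the POVMs. Put $s=m\delta/a\le T/a_0$.

After the substitution, a step $(x',m',b)$ that precedes $(x,m,a)$ contributes $I-\delta\Pi_{x',b}$, unless $(x',m')=(x,m)$. Call the steps of the latter kind *special*. There are $O(1)$ of them, and each contributes $I-\Pi_{x,b}$ with $b\ne a$.

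Divide $[0,s]$ into $\lceil\delta^{-1/2}\rceil$ intervals of equal length $w=O(\sqrt\delta)$. The steps with a given pair $(x',b)$ are spaced $\delta/b$ apart and continue until time $L\delta/b\ge s$. So each interval contains $bw/\delta+O(1)$ preceding nonspecial steps with this pair. There are $O(\delta^{-1/2})$ such steps in the interval altogether, and summing over them gives

$$\sum\delta\,\Pi_{x',b}=w\sum_{x'}A_{x'}+O(\delta)=wI+O(\delta).$$

If an interval has no special step, the product of its factors is therefore $(1-w)I+O(\delta)=e^{-w}I+O(\delta)$. In each of the $O(1)$ other intervals, the product equals $e^{-w}$ times the product of its special factors, up to $O(\sqrt\delta)$.

All these products and their approximations are contractions, so the errors add up to $O(\sqrt\delta)$. Finally, $\Pi_{x,a}(I-\Pi_{x,b})=\Pi_{x,a}$ for $b\ne a$, which removes the special factors and gives (7). ∎

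*Proof of Theorem 2*: Take an optimal point of (1). By Lemma 1 and Proposition 3,

$$E_x\le k\,h(A_x)\le4k\ \mathbb E\bigotimes_iF_{i,x}.$$

Take the trace against $\rho_x$ and sum over $x$ to obtain (3).

For a classical ensemble, fix observations $y=(y_1,\dots,y_k)$ and put $\alpha_i(x)=\langle y_i|A_{i,x}|y_i\rangle$. Then $\langle y|E_x|y\rangle\le\min_i\alpha_i(x)$. As in [6], [7], let the players share independent standard exponential variables $T_x$, and let player $i$ announce the $x$ that minimizes $T_x/\alpha_i(x)$. If all $\alpha_i(x)$ are positive, everyone announces $x$ with probability

$$\Big(1+\sum_{x'\ne x}\max_i\frac{\alpha_i(x')}{\alpha_i(x)}\Big)^{-1}\ \ge\ \Big(\sum_i\frac1{\alpha_i(x)}\Big)^{-1}\ \ge\ \frac1k\min_i\alpha_i(x).\tag{8}$$

This proves the second assertion.

For Remark (ii), let the players share $U$ uniform on $[0,1]$, and let player $i$ announce $0$ exactly when $U\le\alpha_i(0)$. For both values of $x$, everyone announces $x$ with probability $\min_i\alpha_i(x)$. ∎

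## IV. Multiple Independent Labels

The ensemble $\rho^{\otimes n}$ has labels $x^n\in\mathcal X^n$ and operators $\rho_{x_1}\otimes\dots\otimes\rho_{x_n}$. Player $i$ holds $\mathcal H_i^{\otimes n}$ and may measure it jointly. The values in Definition 2 are not multiplicative, even for classical ensembles [1].

For $\lambda\in\Lambda$ and $M\ge0$ on $\mathcal H$, set

$$N_\lambda(M)=\max_\tau\ \operatorname{tr}M\tau^\lambda,\tag{9}$$

where $\tau=(\tau_1,\dots,\tau_k)$ ranges over tuples of density operators. Define

$$\gamma(\lambda)=\inf_\sigma\ \max_x\ N_\lambda\big(\sigma^{-\lambda/2}\rho_x\,\sigma^{-\lambda/2}\big),\qquad\gamma=\inf_{\lambda\in\Lambda}\gamma(\lambda),\tag{10}$$

where $\sigma$ ranges over tuples of positive definite density operators.

**Theorem 4.** *For every ensemble, $\bar\omega(\rho^{\otimes n})\le\gamma^n$ for all $n\ge1$, and*

$$\lim_n\omega_{\rm c}(\rho^{\otimes n})^{1/n}=\lim_n\omega_{\rm q}(\rho^{\otimes n})^{1/n}=\lim_n\omega_{\rm ns}(\rho^{\otimes n})^{1/n}=\gamma.$$

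*Remark*: For one player, (10) would read $\inf_\sigma\max_x\|\sigma^{-1/2}\rho_x\sigma^{-1/2}\|$, the known expression for the guessing probability [19].

We prove the upper bound first, and then show that local strategies attain the rate $\gamma$. By (2), this proves the theorem. It is convenient to put

$$\varphi_n(\lambda)=\max_A\ \sum_{x^n}\operatorname{tr}\big[(\rho_{x_1}\otimes\dots\otimes\rho_{x_n})\,A_{x^n}^\lambda\big],$$

where $A$ ranges over tuples of POVMs on the spaces $\mathcal H_i^{\otimes n}$.

### A. Converse

The following lemma is proved in Appendix A.

**Lemma 5.** *For $M,M'\ge0$, $N_\lambda(M\otimes M')=N_\lambda(M)N_\lambda(M')$, where on the left each player holds its parts of both systems.*

Fix $\lambda$, $\sigma$ and a tuple $A$ of POVMs. Put $\tilde\rho_x=\sigma^{-\lambda/2}\rho_x\sigma^{-\lambda/2}$ and $S_{i,x}=\sigma_i^{\lambda_i/2}A_{i,x}^{\lambda_i}\sigma_i^{\lambda_i/2}$. By (9) and homogeneity, and then by (F3),

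$$\operatorname{tr}\rho_xA_x^\lambda=\operatorname{tr}\tilde\rho_x\bigotimes_iS_{i,x}\le N_\lambda(\tilde\rho_x)\prod_i\big(\operatorname{tr}S_{i,x}^{1/\lambda_i}\big)^{\lambda_i}\le N_\lambda(\tilde\rho_x)\prod_i(\operatorname{tr}\sigma_iA_{i,x})^{\lambda_i}.$$

The last product is at most $\sum_i\lambda_i\operatorname{tr}\sigma_iA_{i,x}$, whose sum over $x$ is $1$. Thus $\varphi_1(\lambda)\le\max_xN_\lambda(\tilde\rho_x)$.

Apply this bound to $\rho^{\otimes n}$ with the states $\sigma_i^{\otimes n}$, use Lemma 5, and take the infimum over $\sigma$. Together with Lemma 1, this gives

$$\bar\omega(\rho^{\otimes n})\le\varphi_n(\lambda)\le\gamma(\lambda)^n,\qquad\lambda\in\Lambda.\tag{11}$$

The infimum over $\lambda$ yields the converse.

### B. Achievability

The sequence $\omega_{\rm c}(\rho^{\otimes n})$ is positive and supermultiplicative. Hence $\Gamma(\rho)=\lim_n\omega_{\rm c}(\rho^{\otimes n})^{1/n}$ exists, and $\Gamma(\rho^{\otimes l})=\Gamma(\rho)^l$. We must show that $\Gamma(\rho)\ge\gamma$.

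**Lemma 6.** *For every $l\ge1$, $\ \Gamma(\rho)^l\ge\frac12\inf_{\lambda\in\Lambda}\varphi_l(\lambda)$.*

*Proof*: It suffices to treat $l=1$ and apply the result to $\rho^{\otimes l}$. Let $\mathcal K$ be the compact convex set of tuples of POVMs all of whose elements are at least $I/(2|\mathcal X|)$. On $\bar\Lambda\times\mathcal K$, consider the continuous function $g(\lambda,A)=\sum_x\operatorname{tr}\rho_xA_x^\lambda$.

Fix $A\in\mathcal K$. Draw the label $x$ and measure the commuting observables $A_{1,x},\dots,A_{k,x}$ on the corresponding state. The outcome is a vector $(a_1,\dots,a_k)$ of positive numbers, with a finitely supported pmf $\mu$, and

$$g(\lambda,A)=\mathbb E_\mu\prod_ia_i^{\lambda_i}.\tag{12}$$

Apply Proposition 3 to the $n$-fold product POVMs, and use $(\sum_i1/b_i)^{-1}\ge\frac1k\min_ib_i$. With independent vectors $(a_{1,t},\dots,a_{k,t})$ of pmf $\mu$, we get

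$$\omega_{\rm c}(\rho^{\otimes n})\ \ge\ \frac1{4k}\,\mathbb E\min_i\prod_{t=1}^na_{i,t}.$$

Restrict the expectation to a single type and let $n\to\infty$. With $Q$ ranging over pmfs on the support of $\mu$,

$$\log\Gamma(\rho)\ge\max_Q\min_{\lambda\in\bar\Lambda}\Big[\sum_i\lambda_i\mathbb E_Q\log a_i-D(Q\|\mu)\Big]=\min_{\lambda\in\bar\Lambda}\log g(\lambda,A).$$

The equality uses the minimax theorem and the identity $\max_Q[\mathbb E_Qf-D(Q\|\mu)]=\log\mathbb E_\mu e^f$.

Now $g$ is convex in $\lambda$ by (12), and concave in $A$ by (F2). A second use of the minimax theorem gives

$$\Gamma(\rho)\ge\min_{\lambda\in\bar\Lambda}\max_{A\in\mathcal K}g(\lambda,A)=\inf_{\lambda\in\Lambda}\max_{A\in\mathcal K}g(\lambda,A),$$

where the equality holds by continuity. For an arbitrary tuple of POVMs, replacing each $A_{i,x}$ by $A_{i,x}/2+I/(2|\mathcal X|)$ gives a point of $\mathcal K$ and loses at most a factor $2$ in $\sum_x\operatorname{tr}\rho_xA_x^\lambda$. ∎

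The next lemma, proved in Appendix B, supplies the operators from which we build good measurements.

**Lemma 7.** *For $\lambda\in\Lambda$ and $\eta>0$, there are operators $\beta_{i,x}\ge0$ on $\mathcal H_i$ such that each $\sigma_i=\sum_x\beta_{i,x}$ is a positive definite density operator and*

$$\sum_x\operatorname{tr}\big[\rho_x\,\sigma^{-\lambda/2}\beta_x^\lambda\,\sigma^{-\lambda/2}\big]\ \ge\ \gamma(\lambda)-\eta.\tag{13}$$

Take these operators, and write $\beta_{i,x^l}=\bigotimes_t\beta_{i,x_t}$ and $\Sigma_i=\sigma_i^{\otimes l}$. The operator $\Sigma_i$ has at most $v=(l+1)^d$ distinct eigenvalues. Let $\mathcal P_i$ be the map in (F4) formed from its spectral projections, and set

$$A_{i,x^l}=\Sigma_i^{-1}\,\mathcal P_i(\beta_{i,x^l}).$$

The two factors commute and $\sum_{x^l}\beta_{i,x^l}=\Sigma_i$, so this is a POVM. By (F4) and (F1),

$$A_{i,x^l}^{\lambda_i}\ \ge\ v^{-\lambda_i}\,\Sigma_i^{-\lambda_i/2}\beta_{i,x^l}^{\lambda_i}\Sigma_i^{-\lambda_i/2}.$$

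Take the tensor product over $i$, the trace against $\rho_{x_1}\otimes\dots\otimes\rho_{x_l}$, and the sum over $x^l$. The right side becomes $v^{-1}$ times the $l$th power of the sum in (13). Letting $\eta\to0$,

$$\varphi_l(\lambda)\ge(l+1)^{-d}\,\gamma(\lambda)^l,\qquad\lambda\in\Lambda.\tag{14}$$

Lemma 6 now gives $\Gamma(\rho)^l\ge\frac12(l+1)^{-d}\gamma^l$ for every $l$, so that $\Gamma(\rho)\ge\gamma$. This proves Theorem 4. ∎

### C. Channels and Classical Observations

For $\alpha>1$, the sandwiched Rényi divergence is

$$\widetilde D_\alpha(W\|\sigma)=\frac1{\alpha-1}\log\operatorname{tr}\big(\sigma^{\frac{1-\alpha}{2\alpha}}W\sigma^{\frac{1-\alpha}{2\alpha}}\big)^\alpha.$$

For fixed $W$ it is convex in $\sigma$ [13].

**Corollary 8.**

(i) *If $\rho_x=P(x)W_x^{\otimes k}$ for a positive pmf $P$ and density operators $W_x$, then*

$$\log\gamma=\inf_\sigma\max_x\big[\log P(x)+\widetilde D_{k/(k-1)}(W_x\|\sigma)\big],$$

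*where $\sigma$ ranges over positive definite density operators on one player's space.*

(ii) *For a classical ensemble with joint pmf $P$,*

$$-\log\gamma=\min_Q\big[D(Q\|P)+\max_iH_Q(X|Y_i)\big],$$

*where $Q$ ranges over joint pmfs of $(X,Y_1,\dots,Y_k)$.*

*Remark*: Part (i), with $k=2$ and uniform $P$, is the case asked about in [2]. Part (ii) allows arbitrarily dependent observations.

*Proof*: (i) By (11) and (14), $\log\gamma(\lambda)=\lim_ll^{-1}\log\varphi_l(\lambda)$. As in (12), each $\varphi_l$ is a maximum of log-convex functions of $\lambda$, so $\log\gamma(\lambda)$ is convex. It is also symmetric, and hence smallest at $\lambda_i=1/k$.

For a product operator the maximum in (9) factors across the players. At this $\lambda$, Hölder's inequality gives

$$\log N_\lambda(\sigma^{-\lambda/2}\rho_x\sigma^{-\lambda/2})=\log P(x)+\frac1k\sum_i\widetilde D_{k/(k-1)}(W_x\|\sigma_i).$$

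By convexity, replacing all the $\sigma_i$ by their average does not increase this quantity for any $x$.

(ii) Condition on the joint type $Q$ of the labels and observations. Given $Y_i^n$, the sequence $X^n$ is then uniform on a conditional type class. So, under any local strategy, player $i$ is correct with conditional probability at most $\exp[-nH_Q(X|Y_i)+O(\log n)]$. Summing over types bounds $\gamma$ from above.

In the other direction, fix a type $Q$ and use (8) with $\alpha_i(x^n)=\prod_tQ(x_t|y_{i,t})$, defining the conditional pmf arbitrarily where $Q(y_i)=0$. On the type class of $Q$, the players succeed with probability at least $k^{-1}\exp[-n\max_iH_Q(X|Y_i)]$. That class has probability $\exp[-nD(Q\|P)+O(\log n)]$, and optimizing over $Q$ gives the matching bound. ∎

## V. Necessity of a Linear Factor

**Theorem 9.** *For every $k\ge2$, the supremum of $\omega_{\rm ns}/\omega_{\rm c}$ over classical ensembles equals $k$.*

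*Proof*: Theorem 2 gives the upper bound. For the lower bound, fix an odd integer $t\ge3$, let $q$ be a large prime, and let $\mathcal X=\mathbb F_q^{k+2}$. The observation of player $i$ is a polynomial map

$$g_i(u)=u^t\mathbf e_i+\sum_{j=0}^{t-1}c_ju^j,\qquad u\in\mathbb F_q,$$

where $c_j\in\mathcal X$ and $\mathbf e_i$ is the $i$th unit vector. Let $V_i$ be the image of $g_i$.

The pair $(X,g_i)$ is distributed as $(g_i(U),g_i)$, with the coefficients and $U\in\mathbb F_q$ independent and uniform. The $g_i$ are conditionally independent given $X$. Thus $X$ is uniform and lies in every $V_i$, and the values of each $g_i$ are $t$-wise independent and uniform.

*Local strategies.* We may assume that the guesses are deterministic. Let $f_i(x)$ be the probability that player $i$ is correct given $X=x$. The probability of success is $\mathbb E\prod_if_i(X)\le\max_i\mathbb Ef_i(X)^k$.

Fix $i$ and $0<c<1$. Let $S=\{x:f_i(x)>c\}$ have density $s/q$ in $\mathcal X$. The map $g_i$ fails to be injective with probability at most $q^2/|\mathcal X|\le q^{-2}$. When it is injective, $X$ is conditionally uniform on $q$ points. Hence

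$$0\le q\,\mathbb E(f_i(X)-c)_+\le\Pr(V_i\cap S\ne\emptyset)+\frac1q-cs.\tag{15}$$

In particular $s\le2/c$. Since $t$ is odd, Bonferroni's inequality gives

$$\Pr(V_i\cap S\ne\emptyset)\le\sum_{j=1}^t(-1)^{j-1}\binom qj\Big(\frac sq\Big)^j\le1-e^{-s}+\frac{(2/c)^{t+1}}{(t+1)!}+o(1)$$

as $q\to\infty$, uniformly over strategies. Also $1-e^{-s}-cs\le1-c+c\log c$.

For $0\le f\le1$ we have $f^k=k(k-1)\int_0^1c^{k-2}(f-c)_+\,dc$. The middle term of (15) is at most $2$, so the reverse Fatou lemma yields

$$\limsup_{t\to\infty}\ \limsup_{q\to\infty}\ q\,\omega_{\rm c}\le k(k-1)\int_0^1c^{k-2}(1-c+c\log c)\,dc=\frac1k.\tag{16}$$

*A no-signalling strategy.* For $i\ne j$, coordinates $i$ and $j$ of the equation $g_i(u)=g_j(v)$ express $u^t$ and $v^t$ as polynomials of total degree less than $t$. The functions on the solution set are therefore spanned by the monomials $u^av^{a'}$ with $a,a'<t$, so there are at most $t^2$ solutions.

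Call a point *shared* if it lies in at least two of the $V_i$. For every tuple of observations, each $V_i$ has $b_i\le b:=(k-1)t^2$ shared points.

Put $\theta=1-1/q$. Let $R\subseteq\mathcal X$ contain each point independently with probability $1/q$. With an extra output $\perp$, define

$$r_i(x)=\theta^{\,b+1-|V_i|}\,\mathbb 1(R\cap V_i=\{x\}),\qquad r_i(\perp)=1-\sum_xr_i(x),$$

$$M(o_1,\dots,o_k\mid g_1,\dots,g_k)=\mathbb E\prod_ir_i(o_i).$$

Summing over $o_j$ removes the only factor that depends on $g_j$. Thus $M$ has total mass $1$ and satisfies every no-signalling constraint.

Since $r_i(\perp)$ can be negative, we must check that $M\ge0$. Condition on which shared points belong to $R$. The factors $r_i$ then become independent. The conditional mean of $\sum_xr_i(x)$ equals

$$\frac{|V_i|-b_i}q\,\theta^{\,b-b_i},\qquad\theta^{\,b+1-b_i},\qquad\text{or}\qquad0,$$

according as $R$ contains zero, one, or several shared points of $V_i$. Each value is at most $1$. So every $r_i(o_i)$ has nonnegative conditional mean, and $M\ge0$.

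Let each player replace $\perp$ by a fixed label. If $x$ lies in every $V_i$, then $|\bigcup_iV_i|-1\le\sum_i(|V_i|-1)$, and so

$$M(x,\dots,x\mid g_1,\dots,g_k)=\frac1q\,\theta^{|\bigcup_iV_i|-1}\prod_i\theta^{\,b+1-|V_i|}\ \ge\ \frac{\theta^{kb}}q.$$

Therefore $\liminf_qq\,\omega_{\rm ns}\ge1$ for each $t$. Comparison with (16) proves the theorem. ∎

## VI. Discussion

For general ensembles, Theorems 2 and 9 place the largest ratio $\omega_{\rm ns}/\omega_{\rm c}$ between $k$ and $4k$. We do not know its exact value. Any improvement of the constant in Proposition 3 would carry over directly. The strategy in Section V is no-signalling, and we do not know whether entanglement alone can give an advantage that grows with $k$.

Theorem 4 concerns independent copies of a given ensemble. In a cloning game the adversary also chooses how to divide the state, and may do so jointly across the copies. Theorem 2 applies to every ensemble produced in that way, while Theorem 4 gives the exact rate for attacks that divide each copy separately, by the same map, and then measure jointly.

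## Appendix A: Proof of Lemma 5

By continuity we may assume that $M,M'>0$. For a tuple $\tau$ of density operators, define $M_i(\tau)$ on $\mathcal H_i$ by

$$\operatorname{tr}M_i(\tau)B=\operatorname{tr}M\Big(B\otimes\bigotimes_{j\ne i}\tau_j^{\lambda_j}\Big)\quad\text{for all }B.$$

It is positive definite. We show that $\tau$ attains (9) if and only if, for some $c>0$,

$$M_i(\tau)=c\,\tau_i^{1-\lambda_i},\qquad i=1,\dots,k,\tag{17}$$

and that then $c=N_\lambda(M)$.

If $\tau$ is a maximizer, then $\tau_i$ maximizes $\operatorname{tr}M_i(\tau)\xi^{\lambda_i}$ over density operators $\xi$. The equality case of Hölder's inequality gives (17), with a constant that might depend on $i$. Taking the trace against $\tau_i^{\lambda_i}$ shows that each constant is $N_\lambda(M)$.

Conversely, (17) implies that $\tau_i>0$ and that $M_i(\tau)$ commutes with $\tau_i$. The derivative of $\operatorname{tr}M\tau^\lambda$ along a traceless Hermitian perturbation $\Delta$ of $\tau_i$ is then

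$$\lambda_i\operatorname{tr}M_i(\tau)\tau_i^{\lambda_i-1}\Delta=\lambda_ic\operatorname{tr}\Delta=0.$$

By the concavity in (F2), $\tau$ is a maximizer.

If $\tau$ and $\tau'$ satisfy (17) for $M$ and $M'$, then $(\tau_i\otimes\tau_i')_i$ satisfies it for $M\otimes M'$, with constant $N_\lambda(M)N_\lambda(M')$. ∎

## Appendix B: Proof of Lemma 7

Assume first that all $\rho_x>0$; their normalization plays no role. Let $\Phi(\sigma)$ denote the maximum over $x$ in (10). It is continuous. If $\rho_x\ge cI$, choosing pure eigenstates of the $\sigma_i$ in (9) shows that $\Phi(\sigma)\ge c\prod_i\|\sigma_i^{-1}\|^{\lambda_i}$. So $\Phi$ attains its infimum $\gamma(\lambda)>0$ at a positive definite tuple $\sigma$.

Put $\tilde\rho_x=\sigma^{-\lambda/2}\rho_x\sigma^{-\lambda/2}$. Let $\mathcal A$ be the compact set of pairs $(x,\tau)$ with $\operatorname{tr}\tilde\rho_x\tau^\lambda=\gamma(\lambda)$.

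We claim that $\sigma$ lies in the convex hull of the tuples $\tau$ that occur in $\mathcal A$. Otherwise there are Hermitian operators $H_i$ with

$$\kappa:=\max_{(x,\tau)\in\mathcal A}\sum_i\operatorname{tr}H_i\tau_i\ <\ \sum_i\operatorname{tr}H_i\sigma_i.\tag{18}$$

For small $\varepsilon>0$, put $G_i=I+\varepsilon H_i$. Define numbers $c_i>0$ and density operators $\sigma'_i$ by

$$\sigma_i^{\lambda_i/2}G_i^{-2}\sigma_i^{\lambda_i/2}=c_i(\sigma'_i)^{\lambda_i}.$$

Thus $c_i$ is the Schatten $1/\lambda_i$-norm of the left side. Differentiating at $\varepsilon=0$ gives $c_i=1-2\varepsilon\operatorname{tr}H_i\sigma_i+o(\varepsilon)$.

By polar decomposition, $G_i\sigma_i^{-\lambda_i/2}=c_i^{-1/2}U_i(\sigma_i')^{-\lambda_i/2}$ with $U_i$ unitary. Since $N_\lambda$ is invariant under local unitaries,

$$\Phi(\sigma')=\Big(\prod_ic_i\Big)\max_{x,\tau}\ \operatorname{tr}\tilde\rho_x\bigotimes_iG_i\tau_i^{\lambda_i}G_i.\tag{19}$$

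The trace in (19) is a polynomial in $\varepsilon$ whose coefficients are continuous on the compact set of all pairs $(x,\tau)$. By Danskin's theorem, the right derivative of its maximum at $\varepsilon=0$ is the largest linear coefficient over $\mathcal A$. On $\mathcal A$, (17) holds for $M=\tilde\rho_x$ with constant $\gamma(\lambda)$. The linear coefficient there is

$$\sum_i\operatorname{tr}M_i(\tau)\big(H_i\tau_i^{\lambda_i}+\tau_i^{\lambda_i}H_i\big)=2\gamma(\lambda)\sum_i\operatorname{tr}H_i\tau_i.$$

It follows that

$$\Phi(\sigma')=\gamma(\lambda)\Big[1+2\varepsilon\Big(\kappa-\sum_i\operatorname{tr}H_i\sigma_i\Big)+o(\varepsilon)\Big].$$

By (18), this contradicts the minimality of $\sigma$, and the claim is proved.

Write $\sigma=\sum_jw_j\tau^{(j)}$ as a finite convex combination, with $(x_j,\tau^{(j)})\in\mathcal A$. Set $\beta_{i,x}=\sum_{j:\,x_j=x}w_j\tau_i^{(j)}$. Then $\sum_x\beta_{i,x}=\sigma_i$, and the superadditivity in (F2) gives

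$$\sum_x\operatorname{tr}\tilde\rho_x\beta_x^\lambda\ \ge\ \sum_jw_j\operatorname{tr}\tilde\rho_{x_j}(\tau^{(j)})^\lambda=\gamma(\lambda).$$

For a general ensemble, apply this result to the operators $\rho_x+\eta I/(d|\mathcal X|)$, for which $\gamma(\lambda)$ is no smaller. Since $\beta_{i,x}\le\sigma_i$, (F1) gives $\sigma^{-\lambda/2}\beta_x^\lambda\sigma^{-\lambda/2}\le I$. Removing the added term therefore reduces the sum by at most $\eta$, which is (13). ∎
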